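\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{Remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Area-minimizing surfaces of critical codimension]{Area-minimizing surfaces of critical codimension in Heisenberg groups can be singular everywhere}
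\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Plateau problem in codimension $n$ in the Heisenberg group $\HH^n$, $n\ge2$, has no partial regularity theory. There are area-minimizing surfaces that are nowhere intrinsic Lipschitz graphs, intrinsic Lipschitz minimizers that are nowhere $\HH$-regular, and $\HH$-regular minimizers whose Euclidean Hausdorff dimension exceeds their topological dimension by one. In $\HH^2$ these surfaces are the unique solutions of their Plateau problems, and the singular set can be prescribed as an arbitrary compact set while the boundary is real analytic. We also prove that a smooth stable surface of codimension two in $\HH^2$ with non-commutative tangent groups is a CR submanifold of a hyperquadric. As a consequence, a generic boundary close to a flat sphere spans no smooth non-characteristic minimizer.
\end{abstract}

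\maketitle

\section{Introduction}

The Heisenberg group $\HH^n$ is the space $\R^{2n+1}$ with a non-commutative product, a family of dilations and a homogeneous left-invariant distance. Its geometric measure theory rests on the $\HH$-regular surfaces of Franchi, Serapioni and Serra Cassano \cite{FSSC}. In codimension $1\le k\le n$ these are locally the level sets of maps into $\R^k$ whose horizontal differential is continuous and surjective. They belong to a scale of classes of surfaces,
\begin{equation}\label{scale}
\text{smooth non-characteristic}\ \subset\ \HH\text{-regular}\ \subset\ \text{locally intrinsic Lipschitz}\ \subset\ \HH\text{-rectifiable},
\end{equation}
whose first order theory is now well understood. Corni \cite{Corni} characterized $\HH$-regular intrinsic graphs through the derivatives of the parametrization $\phi$ along a family of nonlinear vector fields, and expressed their area through the minors of the intrinsic Jacobian matrix $J^\phi\phi$. The area formula for the spherical measure is due to Corni and Magnani \cite{CM}. Vittone \cite{Vit} proved that intrinsic Lipschitz graphs are $\HH$-rectifiable.

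With these tools and the currents of \cite{FSSC} one can pose the Plateau problem in every low codimension, and ask how far to the left of \eqref{scale} a minimizer must lie. In Euclidean spaces an area-minimizing integral current is analytic in its interior outside a closed set of codimension two \cite{Alm}. In Heisenberg groups the question has been studied mainly for hypersurfaces. Smoothness has been obtained for $n\ge2$ under Euclidean Lipschitz assumptions \cite{CCM}, while in $\HH^1$ there are non-smooth minimizers built from horizontal segments \cite{CHY,MSCV,Rit}; see \cite{GV} for the present state of the Bernstein problem. In higher codimension, first variation formulas and examples of stationary submanifolds are given in \cite{DSV,CGR}. We know of no earlier minimizer in a Heisenberg group that is singular on an open set or has fractal dimension.

Here we answer the question in the critical codimension $k=n\ge2$: minimality does not allow any of the inclusions in \eqref{scale} to be reversed, even on a small open subset of the surface. The main case is $n=2$. We use coordinates $(\zeta,\eta,\tau)\in\C\times\C\times\R$ on $\HH^2$ in which the graph map of a function $\phi$ on $\MM=\{\zeta=0\}$ is $\Phi(\eta,\tau)=(\phi(\eta,\tau),\eta,\tau)$. The horizontal tangent planes of a smooth graph are complex lines exactly when $\phi$ solves the complex Burgers equation
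\begin{equation}\label{burgers}
2\,\partial_{\bar\eta}\phi+\phi\,\partial_\tau\phi=0 .
\end{equation}
Our first result says that this first order equation governs smooth minimizers. The terms used in the statements are defined in Sections \ref{S:def} and \ref{S:coord}.

\begin{teo}\label{T:rigid}
Let $S\subset\HH^2$ be a connected, oriented, smooth non-characteristic surface of codimension $2$ whose tangent groups are non-commutative. The following are equivalent:
\begin{itemize}
\item[(i)] $S$ is stable;
\item[(ii)] every point of $S$ has a stable neighbourhood in $S$;
\item[(iii)] after a rotation of $\HH^2$, all horizontal tangent planes of $S$ are complex lines;
\item[(iv)] every compact smooth domain of $S$ is area-minimizing.
\end{itemize}
\end{teo}

Condition (iii) overdetermines the boundary. Let $B$ be the open Euclidean unit ball of $\MM$ and let $\phi_0(\eta,\tau)=-i\eta$. The graph of $\phi_0$ is a vertical plane isomorphic to $\HH^1$.

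\begin{teo}\label{T:generic}
There are a $C^2$-neighbourhood $\cU$ of $\Phi_0|_{\partial B}$ in $C^\infty(\partial B,\HH^2)$ and an open dense subset $\cU'$ of $\cU$ such that, for $\gamma\in\cU'$, no compact oriented surface with boundary $\gamma(\partial B)$ that is smooth and non-characteristic up to the boundary is area-minimizing, or even stable.
\end{teo}

The next two theorems, which are our main results, show what minimizers can look like.

\begin{teo}\label{T:wild}
Let $K$ be the closure of any non-empty subset of $B$, and let $0<\eps\le1/4$. There is a continuous function $\phi:\overline B\to\C$, smooth along $\partial B$, with $|\phi-\phi_0|\le\eps$ and such that:
\begin{itemize}
\item[(i)] $S=\Phi(\overline B)$ is $\HH$-rectifiable and is the unique solution of the Plateau problem for $\Phi(\partial B)$;
\item[(ii)] $\phi$ is real analytic on $\overline B\setminus K$;
\item[(iii)] $S$ is not $\HH$-regular near any point of $\Phi(K\cap B)$, and at each point of a dense subset of $\Phi(K)$ it has a continuum of different vertical planes among its blow-ups.
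\end{itemize}
Moreover, $\phi$ can be chosen to have either one of the following properties:
\begin{itemize}
\item[(a)] $\phi$ is intrinsic Lipschitz, and $|(\phi-\phi_0)(m)-(\phi-\phi_0)(m')|\le\eps\,d(\Phi(m),\Phi(m'))$ on $\overline B\times\overline B$;
\item[(b)] no neighbourhood in $S$ of a point of $\Phi(K)$ is contained in an intrinsic Lipschitz graph of codimension $2$, for any splitting of $\HH^2$.
\end{itemize}
\end{teo}

For $K=\overline B$ the boundary is a smooth sphere and the minimizer has no regular point. For $K\subset B$ the boundary is real analytic and $K$ is an arbitrary non-empty compact set. By (a), no flatness assumption restores regularity, even for intrinsic Lipschitz graphs of multiplicity one.

\begin{teo}\label{T:fractal}
Let $O$ be a non-empty open set with $\overline O\subset B$. There is a function $\phi:\MM\to\C$, real analytic outside $\overline O$, whose graph is an $\HH$-regular surface and such that:
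\begin{itemize}
\item[(i)] $\Phi(\overline B)$ is the unique solution of the Plateau problem for the real analytic sphere $\Phi(\partial B)$;
\item[(ii)] $\Phi(O')$ has Euclidean Hausdorff dimension $4$ for every non-empty open set $O'\subset O$.
\end{itemize}
\end{teo}

The topological dimension of this surface is $3$, and $4$ is the largest value compatible with finite area. The first fractal $\HH$-regular surface was found by Kirchheim and Serra Cassano \cite{KSC}. Magnani and Mirmina \cite{MM} have recently produced such surfaces in higher codimension, with an excess of dimension of at least $1/2$. Those constructions involve no variational constraint.

\begin{cor}\label{C:n}
For every $n\ge2$ there are area-minimizing intrinsic graphs $S_1,S_2,S_3$ of codimension $n$ in $\HH^n$, defined over open sets and without boundary over these sets, such that $S_1$ is nowhere an intrinsic Lipschitz graph, $S_2$ is intrinsic Lipschitz and nowhere $\HH$-regular, and $S_3$ is $\HH$-regular and all its non-empty open subsets have Euclidean Hausdorff dimension $n+2$.
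\end{cor}

We make no claim about codimension $k<n$ or about $\HH^1$, and Theorem \ref{T:generic} does not assert that a singular minimizer exists for those boundaries.

One mechanism lies behind all these results. The second variation of the area of the graph of $\phi_0$ is the energy of the Lewy operator, which has solutions concentrated at arbitrarily small scales. If a stationary surface with non-commutative tangent groups does not satisfy (iii) of Theorem \ref{T:rigid}, such solutions make it unstable. If it does, they change its tangent planes without destroying minimality.

Several ideas come from other contexts. The proof of Theorem \ref{T:rigid} is a local version of Micallef's argument for stable minimal surfaces in $\R^4$ \cite{Mic}, with global holomorphic sections replaced by H\"ormander's approximate solutions \cite{Hor}. The obstruction in Theorem \ref{T:generic} is a moment condition of the kind introduced by Harvey and Lawson \cite{HL}. Cutting the hyperquadric with a complex surface in order to solve \eqref{burgers} is Kerr's construction in twistor theory \cite[Section 7.4]{PR}. The repeated addition of peak functions is modelled on the construction of inner functions in the ball \cite{Low}; here the surface on which the peak functions live changes at every step and loses its smoothness in the limit.

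Section \ref{S:def} collects definitions and known results. In Section \ref{S:coord} we introduce complex coordinates and prove that limits of solutions of \eqref{burgers} are unique minimizers. Section \ref{S:stab} contains the proofs of Theorems \ref{T:rigid} and \ref{T:generic}. In Section \ref{S:approx} we build the perturbations that are iterated in Section \ref{S:sing} to prove Theorems \ref{T:wild} and \ref{T:fractal} and Corollary \ref{C:n}. These last two sections do not use Section \ref{S:stab}.

\section{Definitions and known results}\label{S:def}

We write the points of $\HH^n$ as $q=(x,y,\tau)\in\R^n\times\R^n\times\R$, with
$$(x,y,\tau)(x',y',\tau')=(x+x',y+y',\tau+\tau'+x\cdot y'),\qquad \delta_r(x,y,\tau)=(rx,ry,r^2\tau).$$
The exponential coordinates are $z=(x,y)$ and $t=\tau-\frac12x\cdot y$. We set $\|q\|=\max\{|z|,|t|^{1/2}\}$ and $d(p,q)=\|p^{-1}q\|$. Diameters and Lipschitz constants refer to $d$. The fields $X_j=\partial_{x_j}$, $Y_j=\partial_{y_j}+x_j\partial_\tau$ form an orthonormal frame of the horizontal bundle, which is the kernel of
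$$\theta=d\tau-x\cdot dy=dt-\tfrac12\omega(z,dz),\qquad \omega=\sum_j dx_j\wedge dy_j=-d\theta .$$
Horizontal vectors are identified with vectors of $\R^{2n}$ through $dz$. For smooth $F$ on $\HH^n$ one has $\Lip F\le C\sup|\nabla_\HH F|$.

Let $\MM=\{x=0\}$ and $\VV=\{y=0,\ \tau=0\}$. The intrinsic graph of a function $\phi$ from a subset of $\MM$ to $\VV\cong\R^n$ is the image of $\Phi(m)=m\cdot\phi(m)=(\phi(m),m)$. Capital letters always denote the corresponding graph maps, and $dm$ is Lebesgue measure on $\MM$. On each fibre $m\cdot\VV$ the distance $d$ is the Euclidean one. If $\VV'$ is an $n$-dimensional horizontal subgroup, that is, a Lagrangian subspace of $\{t=0\}$, then a set $S$ is an \emph{intrinsic Lipschitz graph} along $\VV'$ when some open dilation-invariant neighbourhood of $\VV'\setminus\{0\}$ contains no point $p^{-1}q$ with $p\neq q$ in $S$.

An \emph{$\HH$-regular surface} of codimension $n$ is locally the zero set of a map $f\in C^1_\HH$ into $\R^n$ whose horizontal differential is onto. The kernel of this differential is the \emph{horizontal tangent plane}. Its product with the $t$-axis is the \emph{tangent group}, which is the limit of $\delta_{1/s}(p^{-1}S)$ as $s\to0$. A smooth submanifold is \emph{non-characteristic} if $\theta$ vanishes on none of its tangent spaces, and in that case it is $\HH$-regular. We use the following facts, in which $\mu$ is the $(n+2)$-dimensional spherical Hausdorff measure of $d$ times a suitable constant.

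\begin{itemize}
\item[(F1)] Near a point where its horizontal tangent plane is transversal to $\VV$, an $\HH$-regular surface is an intrinsic graph. The functions $\phi$ that arise in this way are exactly the uniformly intrinsic differentiable ones \cite{FSSC,AS,Corni}. The horizontal tangent plane is spanned by $v_j=Y_j+\sum_i(J^\phi\phi)_{ij}X_i$. For smooth $\phi$ one has $(J^\phi\phi)_{ij}=\nabla^{\phi_j}\phi_i$, where $\nabla^{\phi_j}=\partial_{y_j}+\phi_j\partial_\tau$.
\item[(F2)] For such $\phi$ and Borel sets $A$, $\mu(\Phi(A))=\int_A|v_1\wedge\dots\wedge v_n|\,dm$; see \cite{CM} and \cite[Theorem 1.3]{Vit}.
\end{itemize}

A set of finite $\mu$-measure is \emph{$\HH$-rectifiable} if countably many $\HH$-regular surfaces cover $\mu$-almost all of it. It inherits from them a horizontal tangent plane at $\mu$-almost every point. We call a differential form \emph{vertical} if it is a multiple $\theta\wedge\beta$ of $\theta$.

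\begin{deff}
A \emph{rectifiable current} $\T=(E,\xi,\vartheta)$ consists of a bounded $\HH$-rectifiable set $E$, a measurable unit $n$-vector $\xi$ orienting its horizontal tangent planes, and an integrable multiplicity $\vartheta:E\to\{1,2,\dots\}$. We set
$$\T(\theta\wedge\beta)=\int_E\vartheta\,\beta(\xi)\,d\mu,\qquad \Area(\T)=\int_E\vartheta\,d\mu .$$
The current $\T$ \emph{spans} a closed oriented smooth $n$-manifold $\Gamma$ if $\T(d\sigma)=\int_\Gamma\sigma$ for all smooth $n$-forms $\sigma$ such that $d\sigma$ is vertical. The \emph{Plateau problem} for $\Gamma$ is to minimize area among the currents spanning $\Gamma$. In general, $\T$ is \emph{area-minimizing} if it has least area among the rectifiable currents that agree with it on all closed vertical $(n+1)$-forms.
\end{deff}

Closed vertical $(n+1)$-forms are the image of Rumin's operator $D$ \cite{Rum}, so two currents agree on them exactly when they have the same boundary in the sense of \cite{FSSC,Vit}. We shall also need:

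\begin{itemize}
\item[(F3)] A compact oriented smooth $(n+1)$-manifold defines a rectifiable current, which acts on vertical forms by ordinary integration. In the non-characteristic case, $\mu$ on it is given by the volume form equal to $1$ on $(v_0,v_1,\dots,v_n)$ when $\theta(v_0)=1$ and $v_1,\dots,v_n$ are horizontal and orthonormal \cite{FSSC,Vit}.
\end{itemize}

A smooth non-characteristic surface is \emph{stationary} if the first variation of its area vanishes for all smooth variations with compact support in its interior. It is \emph{stable} if, in addition, the second variation is non-negative. By Stokes' theorem, area-minimizing surfaces are stable.

\section{Graphs in complex coordinates}\label{S:coord}

From now until Section \ref{S:higher} we take $n=2$ and write $\zeta=x_1+ix_2$, $\eta=y_1+iy_2$. This is not the usual complex structure of $\HH^2$, which is the operator $J$ defined by $\omega(a,b)=\langle Ja,b\rangle$. Let
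$$\alpha_1=dx_1\wedge dx_2+dy_1\wedge dy_2,\qquad \alpha_2+i\alpha_3=d\zeta\wedge d\eta,\qquad \alpha_k(a,b)=\langle I_ka,b\rangle .$$
The operators $I_1,I_2,I_3$ are orthogonal complex structures, $I_1I_2=I_3$, and they commute with $J$. The operator $I_1$ is multiplication by $i$. For $e\in\R^3$ put $I_e=\sum e_kI_k$, and let $\alpha=(\alpha_1,\alpha_2,\alpha_3)$. If $v_1,v_2\in\R^4$ are orthonormal, then $g=\alpha(v_1,v_2)$ is the unique vector with $I_gv_1=v_2$, and $|g|=1$. In particular
\begin{equation}\label{wirtinger}
\alpha_1(v_1,v_2)\le1,\quad\text{with equality if and only if }v_2=iv_1 .
\end{equation}
Since $\omega\wedge\alpha_k=0$, the $\R^3$-valued vertical form
$$\Omega=\theta\wedge\alpha$$
is closed. A \emph{rotation} is a map $(z,t)\mapsto(Az,t)$, where $A=e_0+I_e$ with $e_0^2+|e|^2=1$. It is an isometric automorphism of $\HH^2$, and it replaces $I_g$ with $AI_gA^{-1}$. Thus rotations act transitively on the unit vectors $g$.

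For a smooth graph, with $v_1,v_2$ as in (F1),
$$(d\zeta\wedge d\eta)(v_1,v_2)=i(\nabla^{\phi_1}+i\nabla^{\phi_2})\phi=i(2\partial_{\bar\eta}\phi+\phi\,\partial_\tau\phi).$$
So $\phi$ solves \eqref{burgers} at $m$ if and only if the tangent group at $\Phi(m)$ is
$$P_\lambda=\{\zeta=\lambda\eta\}$$
for some $\lambda=\lambda(m)\in\C$, which we call the \emph{slope}. Then $v_1=(\lambda,1)$, $v_2=iv_1$ and $|v_1\wedge v_2|=1+|\lambda|^2$.

Let $L_1=\partial_\zeta$ and $L_2=\frac12(Y_1-iY_2)=\partial_\eta+\frac12\bar\zeta\partial_\tau$. A function is \emph{CR} where $\bar L_1$ and $\bar L_2$ annihilate it, that is, where its horizontal differential is complex linear. The functions $\zeta$, $\eta$ and
$$w=\tau-\tfrac12\zeta\bar\eta=t-\tfrac i2\Im(\zeta\bar\eta)$$
are CR, and we use them to identify $\HH^2$ with a real hyperquadric in $\C^3$. Left translations extend to complex affine maps, because
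\begin{equation}\label{affine}
w(p^{-1}q)=w(q)-\overline{w(p)}+\tfrac12\big(\overline{\eta(p)}\,\zeta(q)-\overline{\zeta(p)}\,\eta(q)\big).
\end{equation}
If a smooth function $G$ vanishes on a smooth graph and, at the points of the graph, $G$ is CR and $L_1G\ne0$, then the graph solves \eqref{burgers} with slope
\begin{equation}\label{slope}
\lambda=-L_2G/L_1G .
\end{equation}

\begin{deff}\label{D:cal}
A continuous function $\phi:\overline B\to\C$ that is smooth along $\partial B$ is \emph{calibrated} if there is $\lambda\in L^2(B)$ such that:
\begin{itemize}
\item[(C1)] $S=\Phi(\overline B)$ is $\HH$-rectifiable, $\mu\llcorner S=\Phi_\sharp((1+|\lambda|^2)dm)$, and the tangent group at $\Phi(m)$ is $P_{\lambda(m)}$ for almost every $m$;
\item[(C2)] there are smooth solutions $\phi_j$ of \eqref{burgers} on $\overline B$ that converge to $\phi$ uniformly on $\overline B$ and in $C^1(\partial B)$, and whose slopes converge to $\lambda$ in $L^2(B)$.
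\end{itemize}
\end{deff}

\begin{prop}\label{P:unique}
If $\phi$ is calibrated, then $S$, with the complex orientation and multiplicity one, is the unique solution of the Plateau problem for $\Gamma=\Phi(\partial B)$.
\end{prop}

\begin{proof}
By (C1), the current of $S$ is $\theta\wedge\beta\mapsto\int_B\beta_{\Phi(m)}((\lambda,1),(i\lambda,i))\,dm$. By (C2) it is the limit of the currents of the graphs of $\phi_j$, so it spans $\Gamma$ by Stokes' theorem. Let $\T=(E,\xi,\vartheta)$ span $\Gamma$. Since $\theta\wedge\alpha_1$ is closed, \eqref{wirtinger} gives
$$\mu(S)=\T(\theta\wedge\alpha_1)\le\Area(\T).$$

Suppose that equality holds. Then $\xi$ is almost everywhere a complex line with its complex orientation. Hence $(d\zeta\wedge d\eta)(\xi)=0$ and $(dy_1\wedge dy_2)(\xi)\ge0$. By (F1), the part of $E$ where the last inequality is strict is, up to a null set, a countable disjoint union of Borel pieces of $\HH$-regular graphs of functions $\psi_i$. By (F2),
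$$\T(f\,\theta\wedge dy_1\wedge dy_2)=\int_\MM\sum_i\vartheta_i(m)f(\psi_i(m),m)\,dm,$$
where $\vartheta_i$ is the multiplicity of the $i$-th piece, extended by zero. For $k\ge0$ put
$$h_k=\sum_i\vartheta_i\psi_i^k-\mathbf 1_B\,\phi^k .$$
These functions are integrable and have bounded support. If $\chi=\chi(\eta,\tau)$ is smooth, then $\chi\,\theta\wedge dy_1\wedge dy_2$ is closed, so $h_0=0$. For $k\ge1$ let $c_k=k/(2k+2)$. Since $\theta\wedge d\eta=(d\tau-\frac12\zeta\,d\bar\eta)\wedge d\eta$, we have
$$d\big[\chi\,(\zeta^kd\tau-c_k\zeta^{k+1}d\bar\eta)\wedge d\eta\big]
=-(\zeta^k\partial_{\bar\eta}\chi+c_k\zeta^{k+1}\partial_\tau\chi)\,\theta\wedge d\bar\eta\wedge d\eta-k\chi\zeta^{k-1}\,\theta\wedge d\zeta\wedge d\eta .$$
The two currents agree on this form, and both vanish on its last term. Therefore
$$\partial_{\bar\eta}h_k+c_k\partial_\tau h_{k+1}=0\quad\text{in the sense of distributions on }\MM .$$
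The moments $h_{k,l}(\eta)=\int h_k\,\tau^l\,d\tau$ have compact support and satisfy $\partial_{\bar\eta}h_{k,l}=c_k\,l\,h_{k+1,l-1}$. A holomorphic function with compact support vanishes, so induction on $l$ shows that all $h_{k,l}$ vanish. By the Weierstrass theorem, $h_1=0$.

The $\vartheta_i$ are non-negative integers. So $h_0=0$ means that exactly one piece lies over almost every $m\in B$, and $h_1=0$ means that its point over $m$ is $\Phi(m)$. By (C1), $\mu(S\setminus E)=0$. Since $\Area(\T)=\mu(S)$, we conclude that $E=S$ and $\vartheta=1$ up to null sets.
\end{proof}

\section{Stability}\label{S:stab}

\subsection{Variation formulas}

Let $S$ be an oriented smooth non-characteristic surface. Let $v_1,v_2$ be a local positive orthonormal frame of its horizontal tangent planes. We denote by $\top$ and $\perp$ the projections of $\R^4$ on this plane and on its orthogonal complement, the \emph{normal plane}. Let $v_0$ be the tangent field for which $\theta(v_0)=1$ and $a=dz(v_0)$ is normal, and let $\partial_j$ be differentiation along $v_j$. We set
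$$g=\alpha(v_1,v_2),\qquad I=I_g,\qquad Q_j=\partial_jI,\qquad |\nabla g|^2=|\partial_1g|^2+|\partial_2g|^2 .$$
The operator $I$ preserves the horizontal tangent plane and the normal plane. If $e\perp g$, then $I_e$ is skew, anticommutes with $I$ and maps each of these planes into the other; moreover $e\mapsto I_ev_1$ is an isometry of $g^\perp$ onto the normal plane. This applies in particular to $Q_0,Q_1,Q_2$. Differentiating $Iv_1=v_2$ and $Iv_2=-v_1$ gives
\begin{equation}\label{mean}
Q_1v_2-Q_2v_1=-(\partial_1v_1+\partial_2v_2)^\perp-I(\partial_1v_2-\partial_2v_1)^\perp .
\end{equation}
For a normal field $N$ with compact support, let $A_N(s)$ be the area of the image of $\iota_s(q)=q\exp(sN(q))$, computed on a fixed compact domain that contains the support.

\begin{prop}\label{P:second}
If $S$ is stationary, then $Q_2=Q_1I$, and
\begin{equation}\label{second}
A_N''(0)+A_{IN}''(0)=\int_S\big(2|\cD N|^2-|\nabla g|^2|N|^2\big)\,d\mu,
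\end{equation}
where $\cD N=(\partial_2N-I\partial_1N)^\perp+\omega(N,v_2)\,a-\omega(N,v_1)\,Ia$. Moreover $\cD(IN)=I\cD N$.
\end{prop}

\begin{proof}
Put $z_s=z+sN$ and $\theta_s=\iota_s^*\theta=\theta-s\,\omega(N,dz)+O(s^2)$. Write $\iota_s^*\Omega=h_s\,d\mu$, so that $h_0=g$. By (F3), $A_N(s)=\int|h_s|\,d\mu$. With dots denoting derivatives at $s=0$,
\begin{equation}\label{derivs}
A_N'(0)=\int g\cdot\dot h\,d\mu,\qquad A_N''(0)=\int\big(g\cdot\ddot h+|\dot h|^2-(g\cdot\dot h)^2\big)\,d\mu .
\end{equation}
The velocity of $\iota_s$ is the horizontal vector $N$, and $\Omega$ is closed. Cartan's formula and Stokes' theorem give
\begin{equation}\label{cartan}
\frac{d}{ds}\int g\cdot h_s\,d\mu=\sum_{k=1}^3\int dg_k\wedge\theta_s\wedge\alpha_k(N,dz_s).
\end{equation}
At $s=0$ the integrand, evaluated on $(v_0,v_1,v_2)$, is $\langle N,Q_1v_2-Q_2v_1\rangle$. So stationarity gives $(Q_1I-Q_2)v_1=0$. A quaternion with non-trivial kernel is zero, hence $Q_2=Q_1I$.

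Differentiating \eqref{cartan} yields $\int g\cdot\ddot h\,d\mu=\int(R_1(N)-R_2(N))\,d\mu$, where
\begin{align*}
R_1(N)&=\langle Q_2N,\partial_1N\rangle-\langle Q_1N,\partial_2N\rangle,\\
R_2(N)&=\sum_k\big(dg_k\wedge\omega(N,dz)\wedge\alpha_k(N,dz)\big)(v_0,v_1,v_2).
\end{align*}
Since $\partial_j(IN)=Q_jN+I\partial_jN$ and $Q_jI=-IQ_j$,
$$R_1(N)+R_1(IN)=\langle Q_2IN,Q_1N\rangle-\langle Q_1IN,Q_2N\rangle=-|Q_1N|^2-|Q_2N|^2=-|\nabla g|^2|N|^2 .$$
Each term of $R_2(N)$ has the form $\pm\omega(N,b)\langle Q_jN,c\rangle=\pm\langle N,Jb\rangle\langle N,Q_jc\rangle$ with $b,c\in\{a,v_1,v_2\}$. The terms with $c=a$ vanish. In the others $Q_jc$ is normal, and $N,IN$ are orthogonal normal vectors of equal length. Thus
$$R_2(N)+R_2(IN)=|N|^2\big(\langle Jv_1,Q_0v_2\rangle-\langle Jv_2,Q_0v_1\rangle-\langle Ja,Q_1v_2-Q_2v_1\rangle\big)=0,$$
because $Q_0J$, a product of commuting skew operators, is symmetric, and $S$ is stationary.

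Now let $e\perp g$ and $\alpha_e=e\cdot\alpha$. Differentiating $\theta_s\wedge z_s^*\alpha_e$ and using $\alpha_e(v_1,v_2)=0$, we find
$$e\cdot\dot h=\alpha_e(\partial_1N,v_2)+\alpha_e(v_1,\partial_2N)+\omega(N,v_1)\alpha_e(a,v_2)-\omega(N,v_2)\alpha_e(a,v_1).$$
Since $\alpha_e(b,v_1)=-\langle I_ev_1,b\rangle$ and $\alpha_e(b,v_2)=-\langle I_ev_1,Ib\rangle$, this equals $\langle I_ev_1,\cD N\rangle$. Hence $|\dot h|^2-(g\cdot\dot h)^2=|\cD N|^2$. Finally, $(Q_jN)^\perp=0$, $\omega(IN,v_2)=\omega(N,v_1)$ and $\omega(IN,v_1)=-\omega(N,v_2)$, so $\cD(IN)=I\cD N$. Inserting these identities in \eqref{derivs} proves \eqref{second}.
\end{proof}

\subsection{Stability implies complex tangent planes}

The tangent group of $S$ at a point is non-commutative when $\omega(v_1,v_2)=\theta([v_1,v_2])\ne0$ there. We call such points non-commutative and the others commutative.

\begin{prop}\label{P:local}
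If $S$ is stable, then $dg=0$ at every non-commutative point.
\end{prop}

\begin{proof}
Let $\nu$ be a unit normal field near a non-commutative point $p$. For $N=(\Re f)\nu+(\Im f)I\nu$, Proposition \ref{P:second} gives $|\cD N|=|Lf+cf|$, where $L=v_1+iv_2$ and $c$ is a smooth function independent of $f$. Thus
\begin{equation}\label{stabineq}
\int|\nabla g|^2|f|^2d\mu\le2\int|Lf+cf|^2d\mu
\end{equation}
for all smooth complex functions $f$ supported near $p$.

Take coordinates $\xi\in\R^3$ centred at $p$, and let $L'$ be the Taylor polynomial of degree two of $L$. The complexification of $L'$ has two holomorphic first integrals that vanish at $0$ and have independent differentials. The fields $L'$, $\bar L'$, $[L',\bar L']$ are independent at $0$. Hence the first integrals embed a neighbourhood of $0\in\R^3$ as a strictly pseudoconvex hypersurface of $\C^2$. Its Levi polynomial pulls back to a function $\Pi$ with
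$$\Pi(0)=0,\qquad -C|\xi|^2\le\Re\Pi\le-C^{-1}|\xi|^2,\qquad L'\Pi=0,$$
so that $L\Pi=O(|\xi|^3)$. Let $\ell$ be a complex-valued linear function with $L\ell(0)=-c(0)$, let $\chi$ be a cut-off function equal to $1$ near $0$, and put $f_k=\chi e^{k\Pi+\ell}$. Then
$$|Lf_k+cf_k|\le C(k|\xi|^3+|\xi|)e^{-k|\xi|^2/C},$$
and the right side of \eqref{stabineq} is $O(k^{-5/2})$ as $k\to\infty$. If $\nabla g(p)\neq0$, the left side is at least a positive multiple of $k^{-3/2}$, which is impossible. So $\partial_1g=\partial_2g=0$ on the open set of non-commutative points, and there $v_1,v_2,[v_1,v_2]$ span the tangent space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. Under (ii), $g$ is constant by Proposition \ref{P:local}, and a rotation makes it $(1,0,0)$, which gives (iii). Under (iii), one of the closed forms $\pm\theta\wedge\alpha_1$ restricts to the area form of $S$, and (iv) follows from \eqref{wirtinger}.
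\end{proof}

\begin{Remark}
By \eqref{mean}, the product of a minimal surface of $\R^4$ with the $t$-axis is stationary. For a catenoid, the non-commutative points are dense and $dg$ never vanishes. The resulting stationary surface is unstable on each of its non-empty open subsets.
\end{Remark}

\subsection{Generic boundaries}

For an embedding $\gamma:\partial B\to\HH^2$, let $Y_\gamma$ be the vector field on $\partial B$ whose contraction with the standard area form is $\gamma^*\theta$. Writing $\eta=\rho e^{i\varphi}$, for $\gamma=\Phi_0|_{\partial B}$ we have $\gamma^*\theta=d\tau+\rho^2d\varphi$ and $Y_\gamma=\partial_\varphi-(1-\tau^2)\partial_\tau$. This field has a hyperbolic source and a hyperbolic sink at the poles, where $\gamma^*d\theta\neq0$, and $\tau$ strictly decreases along all other orbits. Consequently there is a convex $C^2$-neighbourhood $\cU$ of $\Phi_0|_{\partial B}$, consisting of embeddings, such that for $\gamma\in\cU$
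\begin{equation}\label{orbits}
\text{the closure of every orbit of $Y_\gamma$ contains a point where $\gamma^*\theta=0$ and $\gamma^*d\theta\ne0$.}
\end{equation}

\begin{prop}\label{P:global}
Let $\gamma\in\cU$. Let $S$ be a compact stable oriented surface, smooth and non-characteristic up to its boundary $\Gamma=\gamma(\partial B)$. Then $g$ is locally constant.
\end{prop}

\begin{proof}
The operator $\Delta f=\sum_{j=1}^2\big(v_jv_jf-(\partial_jv_j)^\top f\big)$ is globally defined on $S$. An open set of interior commutative points is foliated by horizontal surfaces, which $z$ immerses in $\R^4$. On it $(\partial_1v_2-\partial_2v_1)^\perp=0$, so the leaves are minimal by \eqref{mean}, and $\Delta$ is their Laplace--Beltrami operator. Call a closed set $Z\subset S$ \emph{invariant} if it contains every integral curve of a horizontal tangent field that lies in the interior of $S$ and meets $Z$.

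\smallskip
\emph{Step 1. If $O$ is a relatively open set of commutative points and $Z=\overline O$ is invariant, then $O=\emptyset$.}
Suppose that $O\neq\emptyset$. We have $\Delta|z|^2=4$ on $Z$. At an interior maximum point of $|z|^2$ on $Z$, invariance would give $\Delta|z|^2\le0$. So $Z$ meets $\Gamma$. The field $\gamma_*Y_\gamma$ is horizontal and extends to a horizontal tangent field on $S$. Its flow is complete and preserves the interior of $S$. It preserves $Z$, which is the closure of its part in that interior. So $Z$ contains a point as in \eqref{orbits}. At that point the horizontal tangent plane of $S$ is the tangent plane of $\Gamma$, and the point is non-commutative. This is a contradiction, since the commutative points form a closed set.

\smallskip
\emph{Step 2. The function $k=|\nabla g|^2$ vanishes.}
By Proposition \ref{P:local} and continuity, $O=\{k>0\}$ consists of commutative points. Since $Q_2=Q_1I$, the map $g$ is conformal from each leaf in $O$ to the unit sphere, and multiplies the metric by $k/2$. Hence $\Delta\log k=2\kappa-k$, where $\kappa$ is the Gauss curvature of the leaf. The vectors $(\partial_iv_j)^\perp$ are bounded on $S$, so the Gauss equation gives $\Delta\log k\ge-C$ on $O$.

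By Step 1 it is enough to prove that $Z=\overline O$ is invariant. Bony's theorem \cite[Th\'eor\`eme 2.1]{Bony} states that a closed set is invariant under a Lipschitz vector field if the field is tangent to every sphere that touches the set from outside, at the point of contact. Suppose that, in a chart, a ball with centre $\xi_0$ touches $Z$ from outside at an interior point $p$ of $S$, and that $v_1$ or $v_2$ is transversal to its boundary at $p$. Shrinking the ball, we may assume that $p$ is the only point of contact. The function $\psi=e^{-M|\xi-\xi_0|^2}$ has a strict maximum on $Z$ at $p$. For large $M$ it satisfies $\Delta\psi>0$ on the closure of a small neighbourhood $U$ of $p$. For large $s$ we then have $\Delta(\log k+s\psi)>0$ on $O\cap U$, while $\log k=-\infty$ outside $O$. Therefore
$$\log k+s\psi\le C+s\max_{Z\cap\partial U}\psi\quad\text{on }O\cap U .$$
Letting $s\to\infty$ at a point of $O$ close to $p$ gives a contradiction.

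\smallskip
\emph{Step 3.} By Step 2, horizontal flows preserve $g$, so the closure of $O=\{dg\ne0\}$ is invariant. By Proposition \ref{P:local} and Step 1, $O=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:generic}]
Fix a polynomial primitive $\sigma$ of $\Omega$ and let $V(\gamma)=\int_{\partial B}\gamma^*\sigma\in\R^3$. Then $V(\Phi_0|_{\partial B})=(2|B|,0,0)$. After shrinking $\cU$, we can choose a rotation $A_\gamma$ that takes $V(\gamma)/|V(\gamma)|$ to $(1,0,0)$, depends real analytically on this unit vector, and is the identity when the vector is $(1,0,0)$. Define
$$\Xi(\gamma)=\int_{\partial B}(A_\gamma\circ\gamma)^*(w\eta\,d\zeta\wedge d\eta),\qquad\cU'=\{\gamma\in\cU:\Xi(\gamma)\ne0\}.$$
Note that $d(w\eta\,d\zeta\wedge d\eta)=\eta\,\theta\wedge d\zeta\wedge d\eta$.

Suppose that $\gamma(\partial B)$ bounds a surface $S$ as in Proposition \ref{P:global}. We discard closed components and orient $S$ compatibly with $\gamma$. Then $g$ is constant and $V(\gamma)=\int_S\Omega=\mu(S)g$. So the horizontal tangent planes of $A_\gamma S$ are complex lines, and $\Xi(\gamma)=0$ by Stokes' theorem.

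The set $\cU'$ is open. Let $\gamma_1\in\cU$ be the boundary of the graph of $-i\eta+\frac12c\bar\eta^2$, with $c\ne0$ small. On this graph $\theta\wedge d\zeta\wedge d\eta=2ic\bar\eta\,dm$. Hence $A_{\gamma_1}$ is the identity and $\Xi(\gamma_1)=2ic\int_B|\eta|^2dm\ne0$. For any $\gamma\in\cU$, the function $s\mapsto\Xi((1-s)\gamma+s\gamma_1)$ is real analytic on $[0,1]$ and non-zero at $1$. So it is non-zero for all small $s>0$, and $\cU'$ is dense.
\end{proof}

\section{Approximations}\label{S:approx}

\subsection{Building peak functions}

Let $u=\zeta+i\eta$. This is a homomorphism of $\HH^2$ to $\C$ whose kernel is $P_{-i}$, the graph of $\phi_0$.

\begin{lemma}\label{L:cone}
If $r\ge0$ and $|u(q)|\le\frac14(r+\|q\|)$, then $|w(q)+ir^2|\ge\frac1{70}(r+\|q\|)^2$.
\end{lemma}

\begin{proof}
We have $\Re w=t$ and $\Im w=\frac12|\eta|^2-\frac12\Im(u\bar\eta)\ge\frac14(|\eta|^2-|u|^2)$. Also $\|q\|^2\le|t|+3|\eta|^2+2|u|^2$. Therefore
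\[13\,|w+ir^2|\ge|t|+12r^2+3|\eta|^2-3|u|^2\ge12r^2+\|q\|^2-5|u|^2\ge\tfrac3{16}(r+\|q\|)^2.\qedhere\]
\end{proof}

Our peak function is the rational CR function
$$b=\Big(\frac{i}{w+i}\Big)^4,\qquad b(0)=1 .$$
It has poles on $\HH^2$, which we cut off. Let $\chi_0$ be smooth, equal to $1$ on $[0,\frac1{10}]$ and to $0$ on $[\frac19,\infty)$, and put
$$\tilde b=\chi_0(|u|/\varrho)\,b,\qquad\varrho=(1+|z|^4+t^2)^{1/4}.$$
Since $\frac12(1+\|q\|)\le\varrho\le2(1+\|q\|)$ and $|\nabla_\HH w|\le C\|q\|$, Lemma \ref{L:cone} shows that $\tilde b$ is smooth on $\HH^2$ and that
\begin{equation}\label{bump}
|\tilde b|+|\nabla_\HH\tilde b|\le C(1+\|q\|)^{-8},\qquad \tilde b=b\ \text{ on }\ \{|u|\le\tfrac1{20}(1+\|q\|)\}.
\end{equation}

\begin{lemma}\label{L:graph}
Let $F:\HH^2\to\C$ satisfy $\Lip F\le\eps\le\frac12$. Then $\{u=F\}$ is the graph of a continuous function $\phi_F:\MM\to\C$, and:
\begin{itemize}
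\item[(i)] $|u(p^{-1}q)|\le\eps\,d(p,q)$ for $p,q$ on this graph;
\item[(ii)] $|\phi_F-\phi_{F'}|\le2\sup|F-F'|$ for any two such functions $F,F'$;
\item[(iii)] if $F$ is smooth, so is $\phi_F$; if moreover $F$ is CR at $\Phi_F(m)$, then $\phi_F$ solves \eqref{burgers} at $m$, with $|\lambda(m)+i|\le4\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
On each fibre, $\zeta\mapsto-i\eta+F(\zeta,\eta,\tau)$ is a contraction of ratio $\eps$, and $\phi_F$ is its fixed point. This gives continuity and (ii). For (i), note that $u(p^{-1}q)=F(q)-F(p)$. Part (iii) follows from the implicit function theorem and \eqref{slope}, which gives $\lambda+i=(L_2F-iL_1F)/(1-L_1F)$ with $|L_jF|\le\eps$.
\end{proof}

\subsection{Moving the tangent plane at one point}

Let
$$\cC_*=\{q\in\HH^2:\ w(q)+ir^2\ne0\text{ for all }r\ge0\}=\{t\ne0\}\cup\{\Im(\zeta\bar\eta)<0\}.$$
Fix an open dilation-invariant set $\cC$ with $P_{-i}\setminus\{0\}\subset\cC\subset\cC_*$. The set of those $\lambda$ for which $P_\lambda\setminus\{0\}\subset\cC$ is an open subset of the lower half-plane. Let $\Lambda$ be its component containing $-i$.

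\begin{deff}
A pair $(\phi,G)$ is \emph{admissible} if $\phi:\overline B\to\C$ is smooth, $G$ is a rational function on $\C^3$, and the following hold for $S=\Phi(\overline B)$:
\begin{itemize}
\item[(A1)] $G$ is holomorphic near $S$, with $G=0$ and $L_1G\ne0$ on $S$;
\item[(A2)] the slope $\lambda$ of $\phi$ takes values in $\Lambda$;
\item[(A3)] $p^{-1}q\in\cC$ for all distinct $p,q\in S$.
\end{itemize}
\end{deff}

The pair $(\phi_0,u)$ is admissible. The point of the next proposition is that the size of the permitted change of slope does not depend on the pair.

\begin{prop}\label{P:step}
There is a function $\epsilon:\Lambda\to(0,\infty)$, bounded away from zero on compact sets, with the following property. Let $(\phi,G)$ be admissible, $m_0\in B$, $p=\Phi(m_0)$, $\lambda_0=\lambda(m_0)$ and $|\lambda_1-\lambda_0|\le\epsilon(\lambda_0)$. Put
\begin{equation}\label{Gr}
G_r(q)=G(q)-c\,(\eta(q)-\eta(p))\Big(\frac{ir^2}{w(p^{-1}q)+ir^2}\Big)^4,\qquad c=(\lambda_1-\lambda_0)L_1G(p).
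\end{equation}
For all small $r>0$ there is an admissible pair $(\phi_r,G_r)$ whose slope $\lambda_r$ equals $\lambda_1$ at $m_0$. As $r\to0$, $\phi_r\to\phi$ uniformly on $\overline B$ and smoothly on compact subsets of $\overline B\setminus\{m_0\}$, and $\lambda_r\to\lambda$ in $L^2(B)$.
\end{prop}

\begin{proof}
\emph{Normalization.} Let $\kappa=1/|\Im\lambda_0|$. In exponential coordinates, the map
$$A(\zeta,\eta,t)=(\kappa(\zeta-(\Re\lambda_0)\eta),\eta,\kappa t)$$
is an automorphism of $\HH^2$ that commutes with dilations. It maps fibres to fibres, preserves CR functions, multiplies $w$ by $\kappa$, and takes $P_\lambda$ to $P_{\kappa(\lambda-\Re\lambda_0)}$. We apply $q\mapsto A(p^{-1}q)$ to all the data, including $\overline B$, replace $\cC$ with $A\cC$, and rescale $G$ and $r$. Then $p=0$, $\lambda_0=-i$, $L_1G(0)=1$, and
$$G_r(q)=G(q)-c\,\eta\,b(\delta_{1/r}q),$$
where now $|c|$ is $\kappa$ times the original value of $|\lambda_1-\lambda_0|$. There is $\eps\in(0,\frac1{100}]$, which can be chosen uniformly when the original $\lambda_0$ varies in a compact set, such that
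\begin{equation}\label{thin}
\{q\neq0:\ |u(q)|\le\eps\|q\|\}\subset\cC .
\end{equation}
In particular the disc $|\lambda+i|\le\eps$ lies in $\Lambda$. By \eqref{bump}, $\eta\tilde b$ is bounded and has a finite Lipschitz constant $C_1$. We define $\epsilon(\lambda_0)=\eps/(10C_1\kappa)$, so that $|c|C_1\le\eps/10$.

\emph{Construction near $0$.} The function $u-G$ is $O(\|q\|^2)$ and its horizontal gradient is $O(\|q\|)$. Cutting it off at a small scale gives a smooth function $F$ on $\HH^2$ with $\Lip F\le\eps/10$ and $G=u-F$ on an open neighbourhood $W$ of $0$. Let
$$F_r(q)=F(q)+c\,r\,(\eta\tilde b)(\delta_{1/r}q).$$
Then $\Lip F_r\le\eps/5$, $F_r(0)=0$ and $\sup|F_r-F|\le Cr$. By Lemma \ref{L:graph}, the graph of $\phi_{F_r}$ passes through $0$ and lies in $\{|u|\le\eps\|q\|/5\}$. By \eqref{bump}, the cut-off in $\tilde b(\delta_{1/r}q)$ equals $1$ near this graph. So $u-F_r=G_r$ near the part of the graph that lies in $W$.

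Let $U$ be a neighbourhood of $0$ in the domain with $\Phi(\overline U)\subset W$. On $\overline U$ we have $\phi_F=\phi$ and $|\phi_{F_r}-\phi|\le Cr$. Thus, for small $r$, the function $\phi_r=\phi_{F_r}$ satisfies (A1) and (A2) over $\overline U$, and $|\lambda_r+i|\le\eps$ there. By \eqref{slope}, $\lambda_r(0)=-i+c$, as required.

\emph{Construction away from $0$.} By (A3), $w\neq0$ on $S\setminus\{0\}$. Hence $G_r\to G$ smoothly near each compact subset of $S\setminus\{0\}$. Over any compact set not containing $0$, the implicit function theorem gives, for small $r$, a unique solution $\phi_r$ of $G_r\circ\Phi_r=0$ close to $\phi$. It converges smoothly to $\phi$, so it satisfies (A1) and (A2). By uniqueness it agrees with $\phi_{F_r}$ on the overlap with $\overline U$. This defines $\phi_r$ everywhere. The slopes are uniformly bounded and converge pointwise outside $0$, so they converge in $L^2$.

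\emph{Condition} (A3). Suppose that, along a sequence $r\to0$, there are distinct points $p_r,q_r$ on the graph of $\phi_r$ with $p_r^{-1}q_r\notin\cC$. We may assume that $p_r\to p'\in S$ and $q_r\to q'\in S$. Since $\cC$ is open, (A3) for $S$ forces $p'=q'$. If $p'=0$, then Lemma \ref{L:graph}(i) for $F_r$ and \eqref{thin} give a contradiction. If $p'\ne0$, then $G_r\to G$ in $C^2$ near $p'$, so
$$0=G_r(q_r)-G_r(p_r)=L_1G_r(p_r)\,\zeta(p_r^{-1}q_r)+L_2G_r(p_r)\,\eta(p_r^{-1}q_r)+O(d(p_r,q_r)^2).$$
The dilates of $p_r^{-1}q_r$ of norm one therefore accumulate at a point of $P_\lambda\setminus\{0\}$, where $\lambda\in\Lambda$ is the slope of $S$ at $p'$. This point belongs to the open cone $\cC$, which is again a contradiction.
\end{proof}

\section{Singular minimizers}\label{S:sing}

\subsection{Prescribing the singular set}

For $m=(\eta,\tau)\in B$ and $s>0$, the set $\delta_{1/s}(\Phi(m)^{-1}S)$ is the graph of
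$$\phi_{m,s}(\eta',\tau')=\frac1s\Big[\phi\big(\eta+s\eta',\ \tau+s^2\tau'+s\Re(\phi(m)\bar\eta')\big)-\phi(m)\Big].$$
We say that $P_\lambda$ is a \emph{blow-up} of $S$ at $\Phi(m)$ if $\phi_{m,s}\to\lambda\eta'$ locally uniformly along some sequence $s\to0$. For a smooth solution of \eqref{burgers} this convergence holds as $s\to0$, with $\lambda=\lambda(m)$.

\begin{prop}\label{P:iterate}
Let $\cC$ and $\Lambda$ be as above, let $K$ and $\eps$ be as in Theorem \ref{T:wild}, and let $D\subset K\cap B$ be countable and dense in $K$. There is a calibrated function $\phi$, real analytic on $\overline B\setminus K$ and with $|\phi-\phi_0|\le\eps$, whose graph $S$ satisfies \textup{(A3)} and has every $P_\lambda$, $\lambda\in\Lambda$, as a blow-up at every point of $\Phi(D)$.
\end{prop}

\begin{proof}
\emph{The iteration.} Let $\Lambda'$ be countable and dense in $\Lambda$. Make a list of the pairs $(m,\lambda)\in D\times\Lambda'$ in which each appears infinitely often. Starting from $(\phi_0,u)$, we treat the entries in turn. To treat $(m,\lambda)$, we join the current slope at $m$ to $\lambda$ by a path in $\Lambda$. The function $\epsilon$ is bounded below on the path, so a finite positive number of applications of Proposition \ref{P:step} at $m$ makes the slope at $m$ equal to $\lambda$. Number all these applications by $j=1,2,\dots$. The $j$-th one takes place at a point $m_j\in D$, with $p_j=\Phi_{j-1}(m_j)$ and with parameters $c_j,r_j$ in \eqref{Gr}. It produces an admissible pair $(\phi_j,G_j)$ with slope $\lambda_j$.

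We choose the radii $r_j$, and tolerances $e_j>0$, inductively, starting from $e_0=\eps$. At step $j$, first fix an open Euclidean ball $U_j\Subset B$ centred at $m_j$, of radius at most $2^{-j}$, with $\diam\Phi_{j-1}(\overline U_j)<2^{-j}$. Fix also a smooth function $\chi_j$ on $\MM$ that vanishes near $m_j$ and equals $1$ outside $U_j$. By Proposition \ref{P:step} we can take $r_j$ so small that
$$\sup|\phi_j-\phi_{j-1}|\le e_{j-1}/2,\qquad\diam\Phi_j(\overline U_j)<2^{-j},$$
and that each of the numbers
\begin{equation}\label{small}
r_j,\quad|c_j|r_j^8,\quad\|\lambda_j-\lambda_{j-1}\|_{L^2},\quad\|\chi_j(\phi_j-\phi_{j-1})\|_{C^j(\overline B)},\quad\sup_{\overline B\setminus U_j}\Big|\frac{L_1G_j\circ\Phi_j}{L_1G_{j-1}\circ\Phi_{j-1}}-1\Big|
\end{equation}
is at most $2^{-j}$. Consider now the following conditions on a continuous function $\psi:\overline B\to\C$.
\begin{itemize}
\item[(1)] $\diam\Psi(\overline U_j)<2^{-j}$, and $G_j$ is holomorphic near $\Psi(\overline B)$.
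\item[(2)] $\Psi(m)^{-1}\Psi(m')\in\cC$ whenever $|m-m'|\ge1/j$.
\item[(3)] If step $j$ completes the entry $(m,\lambda)$, then $|\psi_{m,s_j}-\lambda\eta'|<1/j$ on $\{|\eta'|+|\tau'|\le j\}$.
\end{itemize}
Here $s_j\le1/j$ is chosen so small that (3) holds for $\psi=\phi_j$ and involves only values of $\phi_j$ in the open ball $B$. These conditions hold for $\phi_j$ and are open in the uniform norm. Choose $e_j\le e_{j-1}/2$ so that they hold whenever $\sup|\psi-\phi_j|\le e_j$.

The functions $\phi_j$ converge uniformly to a function $\phi$ with $\sup|\phi-\phi_j|\le e_j$, and $\lambda_j$ converges in $L^2$ to some $\lambda$. So $\phi$ satisfies (1)--(3) for every $j$. Condition (2) gives (A3). Condition (3) gives the blow-ups $P_\lambda$ with $\lambda\in\Lambda'$, and a diagonal argument gives the others.

\emph{The limit is calibrated.} By \eqref{small}, for every $l\geq0$ the function
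$$\phi^l=\phi_l+\sum_{j>l}\chi_j(\phi_j-\phi_{j-1})$$
is smooth on $\overline B$. On $A_l=\overline B\setminus\bigcup_{j>l}\overline U_j$ it equals $\phi$, and its derivatives there are the limits of those of $\phi_j$. Hence $\phi^l$ solves \eqref{burgers} on $A_l$, with slope equal to $\lambda$ almost everywhere. The set $Z=\overline B\setminus\bigcup_lA_l$ is contained in $\bigcup_{j>l}\overline U_j$ for every $l$. So it has Lebesgue measure zero, and $\mu(\Phi(Z))=0$ by (1). Now (C1) follows from (F2) applied to the smooth functions $\phi^l$. Since $\chi_j=1$ near $\partial B$, the functions $\phi_j$ converge in $C^\infty(\partial B)$, and (C2) holds as well.

\emph{Analyticity.} Let $m\in\overline B\setminus K$ and $q=\Phi(m)$. By (A3) and compactness, $|w(p^{-1}q)|$ is bounded away from zero for $p\in\Phi(K)$. The points $p_j$ approach $\Phi(K)$, and $r_j\to0$. By \eqref{affine}, there are an index $l$ and a neighbourhood of $q$ in $\C^3$ on which the affine functions $w(p_j^{-1}\,\cdot\,)+ir_j^2$, $j>l$, are uniformly bounded away from zero. By (1), we may assume that $G_l$ is holomorphic on this neighbourhood. Since $\sum|c_j|r_j^8<\infty$, the functions $G_j$ converge there uniformly to a holomorphic function $G$, which vanishes on $S$ near $q$. The point $m$ belongs to only finitely many $U_j$, so the last bound in \eqref{small} gives $L_1G(q)=\lim_jL_1G_j(\Phi_j(m))\ne0$. By the analytic implicit function theorem, $\phi$ is real analytic near $m$.
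\end{proof}

\begin{lemma}\label{L:lagr}
Every Lagrangian plane $V\subset\R^4$ contains a non-zero vector with $\Im(\zeta\bar\eta)\le0$.
\end{lemma}

\begin{proof}
The quadratic form $\Im(\zeta\bar\eta)$ has trace zero and is invariant under $J(\zeta,\eta)=(-\eta,\zeta)$. Since $\R^4$ is the orthogonal sum of $V$ and $JV$, its trace on $V$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:wild}]
For any choice of $\cC$, Propositions \ref{P:iterate} and \ref{P:unique} give (i) and (ii). An $\HH$-regular surface has a unique blow-up at each point, and $D$ is dense in $K$. This gives (iii).

For (a), take $\cC=\{|u|<\eps\|q\|\}$, which lies in $\cC_*$ by Lemma \ref{L:cone}. Then (A3) gives the stated inequality. The closure of $\cC$ meets $\VV$ only at $0$, so $\phi$ is intrinsic Lipschitz.

For (b), take $\cC=\cC_*$, so that $\Lambda$ is the whole lower half-plane. Let $p\in\Phi(D)$. The limit points of $\delta_{1/s}(p^{-1}S)$ as $s\to0$ include the closure of $\bigcup_{\lambda\in\Lambda}P_\lambda$, which is $\{\Im(\zeta\bar\eta)\le0\}$. By Lemma \ref{L:lagr}, they include a non-zero point of every two-dimensional horizontal subgroup. Thus no neighbourhood of $p$ in $S$ lies in an intrinsic Lipschitz graph along such a subgroup, and (b) follows by density.
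\end{proof}

\subsection{A fractal $\HH$-regular minimizer}

We now add peak functions at all points of a net at once. Their amplitudes are summable, which keeps the tangent planes continuous, and their coefficients are random.

\begin{proof}[Proof of Theorem \ref{T:fractal}]
\emph{The construction.} Let $K=\overline O$. Choose $\sigma\in(0,1)$ and $M>1$ such that
\begin{equation}\label{peak}
|\tilde b(q)|\ge\tfrac34\ \text{ if }\|q\|\le2\sigma,\qquad|\tilde b(q)|\le\tfrac18\ \text{ if }\|q\|\ge M-1 .
\end{equation}
A $\sigma$-separated subset of $\HH^2$ has at most $CR^6$ points in a ball of radius $R\ge1$. So, by \eqref{bump}, there is $C_0\ge1$ such that any finite sum $\sum_p\nu_p\tilde b(p^{-1}q)$ over a $\sigma$-separated set, with $|\nu_p|\le1$, is bounded by $C_0$ and has horizontal gradient and Lipschitz constant at most $C_0$. Put
$$\eps=\min\{\tfrac1{100},\sigma\},\qquad r_j=2^{-j^2},\qquad a_j=\frac{\eps\,r_j}{2C_0j^2}.$$
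Let $F_0=0$. Given $F_{j-1}$ and $\phi_{j-1}=\phi_{F_{j-1}}$, choose a $\sigma r_j$-separated set $N_j\subset\Phi_{j-1}(K)$ such that every point of $\Phi_{j-1}(K)$ is within distance $\sigma r_j$ of $N_j$. We make this choice measurable by selecting points greedily along a fixed dense sequence in $K$. Let $\nu_p$, $p\in N_j$, be new independent random variables, uniformly distributed in the unit disc, and set
$$F_j(q)=F_{j-1}(q)+a_j\sum_{p\in N_j}\nu_p\,\tilde b(\delta_{1/r_j}(p^{-1}q)).$$
Then $\sup|F_j-F_{j-1}|\le C_0a_j$, while the Lipschitz constant and the horizontal gradient of $F_j-F_{j-1}$ are at most $\eps/(2j^2)$. Hence $\Lip F_j\le\eps$, the construction continues, and
\begin{equation}\label{incr}
|\phi_j-\phi_{j-1}|\le2C_0a_j\le\sigma r_j .
\end{equation}
The functions $F_j$ and their horizontal gradients converge uniformly. The limit $F$ is of class $C^1_\HH$ with $\Lip F\le\eps$. So the graph of $\phi=\phi_F=\lim\phi_j$ is $\HH$-regular, with tangent planes transversal to $\VV$.

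\emph{Minimality and analyticity.} Let $j\le l$, let $p\in N_j$, and let $q$ lie on the graph of $\phi_l$. Then
\begin{equation}\label{inside}
|u(p^{-1}q)|=|F_l(q)-F_{j-1}(p)|\le\eps\,(d(p,q)+r_j).
\end{equation}
By \eqref{bump}, near the graph of $\phi_l$ the function $u-F_l$ coincides with the rational function $G_l$ obtained by replacing $\tilde b$ with $b$ throughout. So $\phi_l$ solves \eqref{burgers}. By \eqref{slope}, the slopes converge uniformly on $\overline B$ to a function $\lambda$, and the tangent group of the limit surface at $\Phi(m)$ is $P_{\lambda(m)}$.

Let $m\notin K$. The points of all the sets $N_j$ lie in a fixed compact set over $K$, hence at distance at least some $c>0$ from $q=\Phi(m)$. Inequality \eqref{inside} passes to the limit, so Lemma \ref{L:cone} gives $|w(p^{-1}q)+ir_j^2|\ge c^2/70$. By \eqref{affine}, half of this bound holds on a fixed neighbourhood of $q$ in $\C^3$. Since $N_j$ has at most $Cr_j^{-6}$ points, $|G_j-G_{j-1}|\le Ca_jr_j^2$ there. So $G_l$ converges to a holomorphic function $G$ that vanishes on the graph of $\phi$ near $q$ and satisfies $|L_1G(q)-1|\le\eps$. By the implicit function theorem, $\phi$ is real analytic near $m$ and $\phi_l\to\phi$ in $C^1$ near $m$. Together with (F2), this shows that $\phi|_{\overline B}$ is calibrated. Proposition \ref{P:unique} gives (i) for every outcome of the random choices.

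\emph{One random step.} Fix distinct points $m=(\eta,\tau)$ and $m'=(\eta,\tau')$ of $K$ with the same $\eta$. Put
$$h=|\tau-\tau'|,\qquad D_j=\phi_j(m)-\phi_j(m'),\qquad D_\infty=\phi(m)-\phi(m').$$
Let $j_0$ be the least $j\ge1$ with $Mr_j\le h^{1/2}$. We claim that
\begin{equation}\label{onestep}
\mathbb P\big(|D_j|\le s\ \big|\ F_1,\dots,F_{j-1}\big)\le64\,s^2/a_j^2\qquad(j\ge j_0,\ s>0).
\end{equation}
Choose $p\in N_j$ within distance $\sigma r_j$ of $\Phi_{j-1}(m)$, and freeze all the variables of step $j$ except $\nu_p$. By \eqref{incr}, $d(p,\Phi_j(m))\le2\sigma r_j$ for every value of $\nu_p$. The fibres over $m$ and $m'$ are at distance $h^{1/2}$ from each other, so $d(p,\Phi_j(m'))\ge(M-1)r_j$.

Consider two values $\nu,\hat\nu$ of $\nu_p$, and mark with a hat the objects that correspond to the second. At any point of $\MM$,
$$\phi_j-\hat\phi_j=\big(F_j\circ\Phi_j-F_j\circ\hat\Phi_j\big)+a_j(\nu-\hat\nu)\,\tilde b\big(\delta_{1/r_j}(p^{-1}\hat\Phi_j)\big),$$
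and the first term has modulus at most $\eps|\phi_j-\hat\phi_j|$. By \eqref{peak}, $|\phi_j-\hat\phi_j|$ is at least $\frac12a_j|\nu-\hat\nu|$ at $m$ and at most $\frac14a_j|\nu-\hat\nu|$ at $m'$. Hence $|D_j-\hat D_j|\ge\frac14a_j|\nu-\hat\nu|$. The values of $\nu_p$ for which $|D_j|\le s$ thus form a set of diameter at most $8s/a_j$, and \eqref{onestep} follows.

\emph{The dimension.} Let $0<\gamma<1$. If $s\le a_{j_0}$, choose $l\ge j_0$ with $a_{l+1}<s\le a_l$. By \eqref{incr}, $|D_\infty-D_j|\le8C_0a_{j+1}$. So the event $|D_\infty|\le s$ implies that $|D_j|\le Ca_{j+1}$ for $j_0\le j<l$ and that $|D_l|\le Cs$. Applying \eqref{onestep} successively,
$$\mathbb P(|D_\infty|\le s)\le C\frac{s^2}{a_l^2}\prod_{j=j_0}^{l-1}C\frac{a_{j+1}^2}{a_j^2}\le C^{l}\frac{s^2}{a_{j_0}^2}.$$
Since $s\le2^{-l^2}$, we have $C^l\le C_\gamma s^{-\gamma}$. Since $a_j\ge c_\gamma r_{j-1}^{1+\gamma}$ and $h\le2$, the minimality of $j_0$ gives $a_{j_0}^2\ge c_\gamma h^{1+\gamma}$. Therefore
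$$\mathbb P(|D_\infty|\le s)\le C_\gamma\,s^{2-\gamma}h^{-1-\gamma}.$$
After increasing $C_\gamma$ this holds for $s>a_{j_0}$ too, because the right side is then at least $1$. Let $0<\beta<2-3\gamma$. Splitting the expectation at $|D_\infty|=h^{1/2}$, we obtain
$$\mathbb E\,|\Phi(m)-\Phi(m')|^{-\beta}\le\mathbb E\,|D_\infty|^{-\beta}\le C\,|\tau-\tau'|^{-(\beta+3\gamma)/2},$$
and the last exponent is greater than $-1$.

Let $Q\times I\subset O$ be a box with rational vertices, where $Q\subset\C$ and $I\subset\R$. By Fubini's theorem, almost surely, for almost every $\eta\in Q$, the image of Lebesgue measure under $\tau\mapsto\Phi(\eta,\tau)$, $\tau\in I$, has finite Euclidean $\beta$-energy. Hence $\Phi(\{\eta\}\times I)$ has dimension at least $\beta$ \cite[Theorem 8.7]{Mat}. These sets are the level sets of the Lipschitz map $\eta$ on $\Phi(Q\times I)$. By the coarea inequality \cite[Theorem 7.7]{Mat}, $\Phi(Q\times I)$ has dimension at least $2+\beta$. There are countably many boxes, and we can let $\beta\to2$ along a sequence. So almost surely $\Phi(O')$ has dimension at least $4$ for all non-empty open $O'\subset O$. The opposite inequality holds because $\mu(\Phi(\overline B))<\infty$ and the Euclidean distance is locally bounded by a multiple of $d$.
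\end{proof}

\subsection{Higher dimensions}\label{S:higher}

\begin{proof}[Proof of Corollary \ref{C:n}]
Let $\phi$ be given by Theorem \ref{T:wild}(b) or (a) with $K=\overline B$, or by Theorem \ref{T:fractal}. Restrict it to $U=B$ in the first two cases and to $U=O$ in the third. The subgroup $\{x_3=\dots=x_n=0\}$ of $\HH^n$ is the direct product $\HH^2\times\R^{n-2}$. Consider in it
$$S'=\Phi(U)\times(0,1)^{n-2},$$
which is the intrinsic graph of $\phi'(y,\tau)=(\phi(y_1,y_2,\tau),0,\dots,0)$. Projection on the factor $\HH^2$ is a homomorphism that does not increase the norm. So $\phi'$ is intrinsic Lipschitz if $\phi$ is, and uniformly intrinsic differentiable if $\phi$ is. By (F1), $S'$ is $\HH$-regular in the third case.

In the first two cases, use the notation of the proof of Proposition \ref{P:iterate}. The set $\Phi(\overline U_j)\times(0,1)^{n-2}$ is covered by $2^{j(n-2)}$ sets of diameter at most $C2^{-j}$. Hence $\Phi(Z)\times(0,1)^{n-2}$ is $\mu$-null, and the rest of $S'$ lies in countably many smooth graphs. In all three cases, therefore, $S'$ is $\HH$-rectifiable, with tangent groups $P_\lambda\times\R^{n-2}$ and area element $(1+|\lambda|^2)dm$. Its current is the limit of the currents of the smooth graphs of $\phi_j'$, so it has no boundary over its domain.

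The vertical form $\theta\wedge\alpha_1\wedge dy_3\wedge\dots\wedge dy_n$ is closed. The contraction of a unit simple $n$-vector with $dy_3\wedge\dots\wedge dy_n$ is a simple $2$-vector of norm at most $1$. So, by \eqref{wirtinger}, $\alpha_1\wedge dy_3\wedge\dots\wedge dy_n$ is at most $1$ on unit simple horizontal $n$-vectors. It equals $1$ on the horizontal tangent planes of $S'$, and thus $S'$ is area-minimizing.

In the first two cases $S'$ has the blow-ups $P_\lambda\times\R^{n-2}$, $\lambda\in\Lambda$, at a dense set of points, so it is nowhere $\HH$-regular. If $V\subset\R^{2n}$ is Lagrangian, then by linear symplectic reduction the projection of $V\cap\{x_3=\dots=x_n=0\}$ on $\R^4$ is Lagrangian. By Lemma \ref{L:lagr}, $V$ contains a non-zero vector of $\{\Im(\zeta\bar\eta)\le0\}\times\R^{n-2}$. As in the proof of Theorem \ref{T:wild}(b), in the first case $S'$ is nowhere an intrinsic Lipschitz graph. In the third case, the product inequality for Hausdorff dimension \cite[Theorem 8.10]{Mat} shows that non-empty open subsets of $S'$ have Euclidean dimension at least $4+(n-2)$, and $\mu(S')<\infty$ gives equality.
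\end{proof}

\end{document}
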